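# Three solutions bound all solutions: a short proof of global well-posedness for the 3D stochastic complex Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hoshino's theorem that the renormalised complex Ginzburg–Landau equation on $\mathbb T^3$ with space-time white noise is globally well-posed for $\mu>1/(2\sqrt2)$. We write an arbitrary solution in barycentric coordinates with respect to three local solutions. The noise and the renormalisation constant then cancel exactly. Rescaling reduces the a priori bound to an elementary Liouville theorem for the equation without noise. The resulting bound is independent of the initial value.

## 1. Introduction

Let $\mu>0$, $\operatorname{Re}\nu>0$ and $\lambda\in\mathbb C$, and put
$$a=\mu+i,\qquad N(z)=-\nu|z|^2z .$$
Let $\xi$ be complex space-time white noise on $\mathbb R\times\mathbb T^3$. Let $\xi^\epsilon$ be its spatial convolution with $\epsilon^{-3}\eta(\cdot/\epsilon)$, where $\eta\in\mathcal S(\mathbb R^3)$ and $\int\eta=1$. The formal equation $\partial_tu=a\Delta u+N(u)+\lambda u+\xi$ is defined as the limit of
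$$\partial_tu^\epsilon=a\Delta u^\epsilon+N(u^\epsilon)+C^\epsilon u^\epsilon+\xi^\epsilon .\tag{1}$$
Here $C^\epsilon$ is the divergent constant of Hoshino, Inahama and Naganuma [HIN], recalled in Section 2. Write $L=\partial_t-a\Delta+1$, and let $X^\epsilon$ be the stationary solution of $LX^\epsilon=\xi^\epsilon$.

**Theorem.** *Let $\mu>1/(2\sqrt2)$ and $0<\kappa<1/18$. For every $u_0\in\mathcal C^{-2/3+\kappa}$, the solution of (1) with $u^\epsilon(0)=u_0$ is global, and the following hold for every $T>0$.*

*(a) As $\epsilon\downarrow0$, $u^\epsilon$ converges in probability in $C([0,T],\mathcal C^{-2/3+\kappa})$. The limit does not depend on $\eta$.*

*(b) There are $C$ and $q$, depending only on $\mu,\nu,\lambda,\kappa$, such that*
$$\|u^\epsilon(t)-X^\epsilon(t)\|_{L^\infty}\le C\,(t^{-1/2}+K^q),\qquad 0<t\le T.$$
*The random variable $K=K_{\epsilon,T}$, defined in Section 2, does not depend on $u_0$, and all its moments stay bounded as $\epsilon\downarrow0$.*

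### Previous work

Local well-posedness was proved in [HIN]. Part (a), for $\kappa$ small depending on $\mu$, is the main theorem of Hoshino [H], whose proof is the only one I know of. It adapts the method of Mourrat and Weber [MW]. It estimates the two components of a paracontrolled system and their time increments, and controls eight groups of terms in an $L^{2p}$ inequality. It then upgrades a time-integrated bound by a bootstrap whose length diverges as $\mu\downarrow1/(2\sqrt2)$.

For the real $\Phi^4_3$ equation there are simpler proofs [GH, MoW, JP]. They use the maximum principle, which fails for $a\Delta$. Chevyrev and Gubinelli [CG] deduce a priori bounds from coercivity of the noiseless equation by scaling, for the real heat operator and within regularity structures. The recent work [MM] on Ginzburg–Landau equations concerns local solutions.

### What is new

The new step is Proposition 2: *if three solutions stay close to a fixed triangle, up to a controlled translation, then every solution is bounded.* Its proof uses no stochastic objects or paracontrolled structure, and the value of $C^\epsilon$ plays no role in it. The three solutions are needed only for a short time and with nice initial values, so they come from local theory (Lemma 3).

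We make no energy estimate on the stochastic equation and need no bootstrap of integrability exponents. The hypothesis on $\mu$ enters only in Lemma 1.

Apart from standard Besov estimates, we quote only the two results of [HIN] that [H] also takes as input. Nothing proved in [H] is used. The proof also gives more than [H]:

- the bound (b), that is, coming down from infinity;
- a range of $\kappa$ independent of $\mu$;
- the theorem for all $\mu>0$ when $\operatorname{Im}\nu\ge-\sqrt3\operatorname{Re}\nu$ (Section 7).

**Borrowed ideas.** Removing a singular product by a multiplicative change of unknown is the idea of [HL, JP]. There the multiplier is an explicit scalar exponential, while here it is a matrix made of solutions. Deriving universal bounds from a Liouville theorem is the method of [GS, PQS], and [CG] exploits the fact that rescaling makes the noise small. Lemma 1 combines the $L^p$ computation of [DGL] with the test function method of [MP].

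## 2. Notation and quoted results

We identify $\mathbb C$ with $\mathbb R^2$, so that complex numbers also act as real $2\times2$ matrices. Functions on $\mathbb T^3$ are regarded as periodic functions on $\mathbb R^3$. We write $\|\cdot\|_\gamma$ for the norm of $B^\gamma_{\infty,\infty}(\mathbb R^3)$ and $\|\cdot\|_\infty$ for the supremum norm. The space $\mathcal C^\gamma$ is the closure of $C^\infty(\mathbb T^3)$ under $\|\cdot\|_\gamma$.

Taylor's formula for $N$ reads
$$N(U+z)=N(U)+DN(U)z+Q(U,z)+N(z),\tag{2}$$
where
$$DN(U)z=-\nu(2|U|^2z+U^2\bar z),\qquad Q(U,z)=-\nu(\bar Uz^2+2U|z|^2).$$
Note that $DN(U)z$ is real-linear in $z$, and $Q(U,z)$ is real-linear in $U$.

### Standard estimates

We use the following facts (see [BCD, Chapter 2] and [GIP]). For $\alpha+\beta>0$, $\gamma\ne0$ and $0<\ell\le1$,
$$\|fg\|_{\min(\alpha,\beta)}\lesssim\|f\|_\alpha\|g\|_\beta,\qquad \|f(\ell\,\cdot)\|_\gamma\lesssim\ell^{\min(\gamma,0)}\|f\|_\gamma .\tag{3}$$

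We have $e^{ta\Delta}=e^{t(\mu/2+i)\Delta}e^{t\mu\Delta/2}$, and the kernel of the first factor has $L^1$ norm independent of $t$. So the usual heat estimates hold. For $0<t\le1$, $\alpha\le\beta$ and $0<\gamma<1$,
$$\|e^{ta\Delta}f\|_\beta\lesssim t^{-(\beta-\alpha)/2}\|f\|_\alpha,\qquad \|e^{ta\Delta}f-f\|_\infty\lesssim t^{\gamma/2}\|f\|_\gamma .\tag{4}$$
For $g$ given by Duhamel's formula we have the Schauder estimate
$$\|g(t)\|_{\alpha+2}\lesssim\|g(t-1)\|_\infty+\sup_{[t-1,t]}\|(\partial_t-a\Delta)g\|_\alpha .\tag{5}$$

Bony's decomposition $fg=f\prec g+f\circ g+f\succ g$ is needed only for the local theory. We have
$$\|f\prec g\|_{\beta+\min(\alpha,0)}\lesssim\|f\|_\alpha\|g\|_\beta\quad(\alpha\ne0),\qquad \|f\circ g\|_{\alpha+\beta}\lesssim\|f\|_\alpha\|g\|_\beta\quad(\alpha+\beta>0).$$
Put $\operatorname{com}(f,g,h)=(f\prec g)\circ h-f\,(g\circ h)$. If $0<\alpha<1$ and $\beta+\gamma<0<\alpha+\beta+\gamma$, then [GIP, Lemma 2.4]
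$$\|\operatorname{com}(f,g,h)\|_{\alpha+\beta+\gamma}\lesssim\|f\|_\alpha\|g\|_\beta\|h\|_\gamma .\tag{6}$$

For fixed $\epsilon$, subtracting $X^\epsilon$ turns (1) into a classical semilinear equation. Its maximal solution is smooth in $x$ at positive times, and continues as long as its supremum norm stays bounded.

### Two results of Hoshino, Inahama and Naganuma

We state these in the form recalled in [H, Section 3]. Fix $\sigma=\min(\kappa/2,1/100)$, and drop the index $\epsilon$. Given constants $c_1,c_2,c_3$, put
$$W_1=|X|^2-c_1,\qquad W_2=X^2 .$$
Let $Y_1,Y_2,\Theta$ be the stationary solutions of $LY_k=W_k$ and $L\Theta=|X|^2X-2c_1X$. Let $\mathbb X^\epsilon$ be the following collection of continuous paths.

| Paths | Space |
|---|---|
| $W_1,\ W_2$ | $\mathcal C^{-1-\sigma}$ |
| $X,\ \ \Theta\circ W_1-2c_3X,\ \ \bar\Theta\circ W_2-2c_2X$ | $\mathcal C^{-1/2-\sigma}$ |
| $\Theta\circ X,\ \ \Theta\circ\bar X,\ \ Y_1\circ W_1-c_3,\ \ Y_2\circ W_1,\ \ \bar Y_1\circ W_2,\ \ \bar Y_2\circ W_2-2c_2$ | $\mathcal C^{-\sigma}$ |
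| $\Theta$ | $\mathcal C^{1/2-\sigma}$ |
| $Y_1,\ Y_2$ | $\mathcal C^{1-\sigma}$ |

The norm of such a collection on $[0,T]$ is the sum of the supremum norms in these spaces and the $C^{1/4-\sigma/2}([0,T],\mathcal C^0)$ seminorm of $\Theta$. A *driver* is any collection of continuous paths in these spaces with finite norm and $LY_k=W_k$.

**Fact A** ([HIN, Theorem 5.9]). *For suitable constants $c_k=c_k^\epsilon$, the drivers $\mathbb X^\epsilon$ converge on every $[0,T]$, in $L^p(\Omega)$ for all $p<\infty$, to a driver that does not depend on $\eta$.*

With these constants,
$$C^\epsilon=\lambda+\nu(2c_1-2\bar\nu c_2-4\nu c_3).$$
(In [HIN], $\lambda=\nu$. Changing $\lambda$ amounts to adding a fixed constant to $c_3$.) We let $K$ be one plus the norm of $\mathbb X^\epsilon$ on $[0,T]$.

**Fact B** (local well-posedness, [HIN, Theorem 4.26 and Section 4.5]). *To each $f\in\mathcal C^{-2/3+\kappa}$ and each driver $\mathbb X$ on $[0,1]$ one can associate a time $T_*(f,\mathbb X)\in(0,1]$ and a path in $C([0,T_*],\mathcal C^{-2/3+\kappa})$, with these properties.*

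- *The time $T_*$ is continuous in $(f,\mathbb X)$.*
- *If $(f_n,\mathbb X_n)\to(f,\mathbb X)$, the paths converge uniformly on $[0,t]$ for each $t<T_*(f,\mathbb X)$.*
- *For $\mathbb X=\mathbb X^\epsilon(s+\cdot)$, the path is the solution of (1) started from $f$ at time $s$.*

## 3. A Liouville theorem

**Lemma 1.** *Let $\mu>1/(2\sqrt2)$. Every smooth solution of $\partial_t\psi=a\Delta\psi+N(\psi)$ on $(-\infty,0]\times\mathbb R^3$ is zero.*

*Proof.* Let $p\ge2$ satisfy
$$(p-2)^2<4\mu^2(p-1).\tag{7}$$
Where $\psi\neq0$, write $\bar\psi\nabla\psi/|\psi|=A+iB$ with $A,B\in\mathbb R^3$. Then
$$\operatorname{Re}\big(a\nabla\psi\cdot\nabla(|\psi|^{p-2}\bar\psi)\big)=|\psi|^{p-2}\big(\mu(p-1)|A|^2-(p-2)A\cdot B+\mu|B|^2\big)\gtrsim|\psi|^{p-2}|\nabla\psi|^2,$$
because (7) makes the quadratic form positive definite. The resulting inequality clearly also holds where $\psi=0$.

Let $D_R=(-R^2,0]\times\{|x|<R\}$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $D_R$ and supported in $D_{2R}$, with $|\partial_t\chi|+|\nabla\chi|^2\lesssim R^{-2}$. Multiply the equation by $\chi^{p+2}|\psi|^{p-2}\bar\psi$, take real parts and integrate by parts. The boundary term at $t=0$ has the good sign, and the term containing $\nabla\chi\cdot\nabla\psi$ is absorbed by Cauchy–Schwarz. Since $\operatorname{Re}\nu>0$, we obtain
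$$\iint\chi^{p+2}\big(|\psi|^{p-2}|\nabla\psi|^2+|\psi|^{p+2}\big)\lesssim R^{-2}\iint_{D_{2R}}(\chi|\psi|)^p .$$
Young's inequality gives $R^{-2}y^p\le\delta y^{p+2}+C_\delta R^{-p-2}$ for any $\delta>0$. As $|D_{2R}|\lesssim R^5$, it follows that
$$\iint_{D_R}\big(|\psi|^{p-2}|\nabla\psi|^2+|\psi|^{p+2}\big)\lesssim R^{3-p}.\tag{8}$$
At $p=3$, condition (7) reads $8\mu^2>1$. So (7) holds for some $p>3$. Let $R\to\infty$. ∎

## 4. Three solutions bound all solutions

**Proposition 2.** *Let $\mu>1/(2\sqrt2)$. There are $\delta\in(0,1)$ and $C$, depending only on $\mu$ and $\nu$, with the following property. Let $0<\tau\le1$, and let $u,U_0,U_1,U_2\in C([0,\tau],C^\infty(\mathbb T^3))$ all solve*
$$\partial_tu=a\Delta u+N(u)+cu+\zeta$$
*with the same constant $c\in\mathbb C$ and the same distribution $\zeta$. Suppose that on $[0,\tau]$*
$$\|U_1-U_0-1\|_{3/4}+\|U_2-U_0-i\|_{3/4}\le\delta,\qquad\|U_0\|_{-2/3}\le\tau^{-1/6}.\tag{9}$$
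*Then $\|u(t)-U_0(t)\|_\infty\le Ct^{-1/2}$ for $0<t\le\tau$.*

*Proof.* **Step 1: barycentric coordinates.** Put $d=u-U_0$ and $d_j=U_j-U_0$ for $j=1,2$. By (2), each of these three differences solves
$$(\partial_t-a\Delta)d=Vd+Q(U_0,d)+N(d),\qquad V=DN(U_0)+c .$$
In particular they are $C^1$ in time.

Let $M$ be the real matrix with columns $d_1,d_2$. For small $\delta$, (9) and a Neumann series give $\|M^{\pm1}-I\|_{3/4}\lesssim\delta$. Define $\phi=\phi_1+i\phi_2$, with $\phi_1,\phi_2$ real, by
$$d=M\phi=\phi_1d_1+\phi_2d_2 .$$
The Leibniz rule gives
$$(\partial_t-a\Delta)d=M\partial_t\phi-aM\Delta\phi-2a\nabla M\cdot\nabla\phi+\sum_j\phi_j(\partial_t-a\Delta)d_j .$$
Since $V$ is real-linear, $\sum_j\phi_jVd_j=Vd$. So $V$ cancels, and
$$M\partial_t\phi=aM\Delta\phi+2a\nabla M\cdot\nabla\phi+N(M\phi)+Q(U_0,M\phi)-\sum_j\phi_j\big(Q(U_0,d_j)+N(d_j)\big).\tag{10}$$
Neither $\zeta$ nor $c$ appears in (10), and $U_0$ appears only linearly.

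**Step 2: rescaling.** With $[\,\cdot\,]_{1/3}$ the Hölder seminorm, put
$$m(f)=\|f\|_\infty+[\nabla f]_{1/3}^{3/7}.$$
Then $m(\ell f(\ell\,\cdot))=\ell\,m(f)$. Recall also that $\|f\|_{4/3}\asymp\|f\|_\infty+[\nabla f]_{1/3}$.

Suppose the proposition is false. Then there is a sequence of examples, whose index $n$ we mostly suppress, with $\delta\to0$ and
$$k:=\max_{0\le t\le\tau}t^{1/2}m(\phi(t))\to\infty .$$
Let $t_0$ attain the maximum, and put
$$\ell=\frac1{m(\phi(t_0))}=\frac{t_0^{1/2}}k,\qquad\psi(t,x)=\ell\,\phi(t_0+\ell^2t,\ell x).$$
By maximality, $m(\phi(t))\le2/\ell$ on $[t_0/4,t_0]$. Therefore
$$m(\psi(0))=1,\qquad\|\psi(t)\|_{4/3}\lesssim1\quad\text{for }-\tfrac34k^2\le t\le0.\tag{11}$$

From now on $M$ and $d_j$ are evaluated at $(t_0+\ell^2t,\ell x)$, and $U(t,x)=\ell\,U_0(t_0+\ell^2t,\ell x)$. By (3) and (9),
$$\|M^{\pm1}-I\|_{3/4}\lesssim\delta\to0,\qquad\|U\|_{-2/3}\lesssim\ell^{1/3}\tau^{-1/6}\le k^{-1/3}\to0,\qquad\ell\to0 .$$
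Equation (10) becomes $\partial_t\psi=a\Delta\psi+N(\psi)+f$, where
$$\begin{aligned}f={}&(M^{-1}aM-a)\Delta\psi+2M^{-1}a\nabla M\cdot\nabla\psi+\big(M^{-1}N(M\psi)-N(\psi)\big)\\&+M^{-1}Q(U,M\psi)-M^{-1}\sum_j\psi_j\big(\ell\,Q(U,d_j)+\ell^2N(d_j)\big).\end{aligned}$$
Every product here is covered by (3). Indeed, $\Delta\psi$ and $U$ have regularity $-2/3$ and multiply factors of regularity at least $3/4$. The factor $\nabla M$ has regularity $-1/4$ and multiplies factors of regularity at least $1/3$. Hence
$$\sup_{-3k^2/4\le t\le0}\|f(t)\|_{-2/3}\lesssim\delta+k^{-1/3}+\ell^2\to0.\tag{12}$$

**Step 3: passing to the limit.** By (11) and (12), $\psi^{(n)}$ is bounded in $\|\cdot\|_{4/3}$ and $\partial_t\psi^{(n)}$ is bounded in $\|\cdot\|_{-2/3}$. By interpolation, the $\psi^{(n)}$ are uniformly Hölder continuous in space-time.

Let $x_n\in\mathbb R^3$ be arbitrary. A subsequence of $\psi^{(n)}(\cdot,x_n+\cdot)$ converges locally uniformly on $(-\infty,0]\times\mathbb R^3$. By (12) and dominated convergence, the limit is a bounded solution of $\partial_t\psi=a\Delta\psi+N(\psi)$ in Duhamel form. It is smooth by (5), so it is zero by Lemma 1. Since the $x_n$ were arbitrary,
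$$\sup_{[-1,0]\times\mathbb R^3}|\psi^{(n)}|\to0 .$$
Now (5) gives
$$\|\psi^{(n)}(0)\|_{4/3}\lesssim\|\psi^{(n)}(-1)\|_\infty+\sup_{[-1,0]}\big(\|\psi^{(n)}\|_\infty^3+\|f^{(n)}\|_{-2/3}\big)\to0 .$$
This contradicts $m(\psi^{(n)}(0))=1$. ∎

## 5. The three reference solutions

It remains to find solutions satisfying (9) for a short time. This is ordinary local theory with well-prepared initial values. Fact B does not state it, so we prove it, using a time-averaged paraproduct as in [GIP, Section 5]. Put $Z=-\nu\Theta$.

**Lemma 3.** *For each $\delta\in(0,1)$ there is $c_\delta\in(0,1]$, depending only on $\delta,\mu,\nu,\lambda,\sigma$, such that the following holds. Let $[s,s+\tau]\subset[0,T]$ with $\tau\le c_\delta K^{-6/\sigma}$, and let $z\in\mathbb C$ with $|z|\le1$. Then the solution $U^z$ of (1) with $U^z(s)=X(s)+Z(s)+z$ exists on $[s,s+\tau]$, and there*
$$\|U^z-X-Z-z\|_{3/4}\le\delta .$$

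*Proof.* Shift time so that $s=0$. Write $U^z=X+h$ and $h=Z+v$.

**The equation.** Define real matrices $W,Y$ and a constant $b$ by
$$Wy=-\nu(2W_1y+W_2\bar y),\qquad Yy=-\nu(2Y_1y+Y_2\bar y),\qquad b=4\nu^2c_3+2|\nu|^2c_2-\lambda-1 .$$
Then $LY=W$, and (2) gives
$$Lv=Wh-b(X+h)+Q(X,h)+N(h),\qquad v(0)=z .$$
Multiplying out,
$$\begin{aligned}W\circ Z-bX&=2\nu^2(\Theta\circ W_1-2c_3X)+|\nu|^2(\bar\Theta\circ W_2-2c_2X)+(\lambda+1)X,\\(W\circ Y-b)y&=\big[4\nu^2(Y_1\circ W_1-c_3)+|\nu|^2(\bar Y_2\circ W_2-2c_2)+\lambda+1\big]y\\&\quad+\big[2\nu^2\,Y_2\circ W_1+2|\nu|^2\,\bar Y_1\circ W_2\big]\bar y .\end{aligned}$$
Hence $\|W\circ Z-bX\|_{-1/2-\sigma}+\|W\circ Y-b\|_{-\sigma}\lesssim K$.

Let $P_j$ be the Littlewood–Paley blocks and $S_j=\sum_{i\le j-2}P_i$, so that $Y\succ h=\sum_j(P_jY)S_jh$. Define
$$h_j(t)=4^j\int_{t-4^{-j}}^tS_jh(\max(r,0))\,dr,\qquad\Pi=\sum_j(P_jY)h_j,\qquad w=v-\Pi,$$
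and
$$E(t)=\sup_{r\le t}\|v(r)-z\|_{3/4}+\sup_{r'<r\le t}\frac{\|v(r)-v(r')\|_\infty}{(r-r')^{1/5}}+\sup_{r\le t}r^{2\sigma}\|w(r)\|_{1+2\sigma}.$$
For fixed $\epsilon$, the function $v$ is $C^1$ in time with smooth values. So $E$ is continuous while the solution exists, and $E(0+)=0$. We claim that, for $t\le\tau$,
$$E(t)\le1\quad\Longrightarrow\quad E(t)\lesssim K^3t^{\sigma/2}.\tag{13}$$
The lemma follows from (13) by continuity, since a bound on $E$ also rules out blow-up. So assume $E(t)\le1$, and work on $[0,t]$.

**The paraproduct.** The bounds on $\Theta$ (interpolated) and on $v$ give $\|h\|_{2/5}\lesssim K$ and $\|h(r)-h(r')\|_\infty\lesssim K|r-r'|^{1/5}$. Consequently
$$\|h_j-S_jh\|_\infty+2^{-j}\|\nabla h_j\|_\infty+4^{-j}\big(\|\Delta h_j\|_\infty+\|\partial_th_j\|_\infty\big)\lesssim K2^{-2j/5}.$$
By the Leibniz rule,
$$L\Pi=\sum_j\Big[(P_jW)h_j+(P_jY)\partial_th_j-2a\nabla P_jY\cdot\nabla h_j-a(P_jY)\Delta h_j\Big].$$
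In all these sums the $j$-th term has its spectrum in an annulus of size $2^j$. Thus
$$\|\Pi\|_{1-\sigma}+\|\Pi-Y\succ h\|_{7/5-\sigma}+\|L\Pi-W\succ h\|_{-3/5-\sigma}\lesssim K^2.\tag{14}$$

**The remaining terms.** We have $Lv=W\succ h+G$, where
$$\begin{aligned}G={}&W\prec h+(W\circ Z-bX)+(W\circ Y-b)h+\big[W\circ(Y\succ h)-(W\circ Y)h\big]\\&+W\circ(\Pi-Y\succ h)+W\circ w+N(h)+Q(X,h).\end{aligned}$$
We claim that $\|G(r)\|_{-2/3}\lesssim K^3r^{-2\sigma}$. For the square bracket this follows from (6), applied to the matrix entries. For the other terms except $Q(X,h)$, it follows directly from the product and paraproduct estimates, (14) and $E(t)\le1$.

The term $Q(X,h)$ is a linear combination of products $X'fg$, where $X'$ is a real component of $X$ and $f,g$ are real components of $h$. Write
$$X'fg=(X'\prec f+X'\circ f)g+(X'\succ f)\prec g+(X'\succ f)\succ g+f\,(X'\circ g)+\operatorname{com}(f,X',g).$$
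We have $\|X'\circ f\|_{-\sigma}+\|X'\circ g\|_{-\sigma}\lesssim K$, because $\Theta\circ X$ and $\Theta\circ\bar X$ belong to the driver and $\|v\|_{3/4}\lesssim1$. So each term is $O(K^3)$ in $\mathcal C^{-2/3}$, which proves the bound on $G$.

Together with (14), this gives
$$\|Lv(r)\|_{-1-\sigma}+\|Lw(r)\|_{-2/3}\lesssim K^3r^{-2\sigma},\qquad\|w(0)\|_{1-\sigma}\lesssim K^2 .$$

**Closing the estimate.** By Duhamel's formula, (4) and $\sigma\le1/100$,
$$\begin{aligned}\|v(r)-z\|_{3/4}&\lesssim r+K^3\int_0^r(r-\rho)^{-7/8-\sigma/2}\rho^{-2\sigma}\,d\rho\lesssim K^3r^{1/10},\\ \|v(r)-v(r')\|_\infty&\lesssim(r-r')^{3/8}+K^3\int_{r'}^r(r-\rho)^{-1/2-\sigma}\rho^{-2\sigma}\,d\rho\lesssim K^3(r-r')^{3/8},\\ \|w(r)\|_{1+2\sigma}&\lesssim K^2r^{-3\sigma/2}+K^3\int_0^r(r-\rho)^{-5/6-\sigma}\rho^{-2\sigma}\,d\rho\lesssim K^3r^{-3\sigma/2}.\end{aligned}$$
These three bounds prove (13). ∎

## 6. Proof of the Theorem

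**Global existence and (b).** Let $\delta$ be as in Proposition 2, and let $t\in(0,T]$ lie in the interval of existence of $u^\epsilon$. For a small constant $c_0\le c_{\delta/4}$, put
$$\tau=\min(t/2,\ c_0K^{-6/\sigma}).$$
Apply Lemma 3 on $[t-\tau,t]$, with $\delta/4$ in place of $\delta$ and with $z=0,1,i$. This gives solutions $U_0,U_1,U_2$ satisfying the first condition in (9). The second condition holds if $c_0$ is small enough, since $\|U_0\|_{-2/3}\lesssim K$ and $\tau^{-1/6}\ge c_0^{-1/6}K$.

Proposition 2 and the bound $\|U_0-X\|_\infty\lesssim K$ now give
$$\|u^\epsilon(t)-X^\epsilon(t)\|_\infty\lesssim\tau^{-1/2}+K\lesssim t^{-1/2}+K^{3/\sigma}.$$
So $u^\epsilon$ does not blow up, and (b) holds with $q=3/\sigma$. The moment bounds on $K$ follow from Fact A.

**Proof of (a).** Fix a realisation of the noise. Consider any sequence of mollifications whose drivers $\mathbb X_n$ converge on $[0,T+1]$, and let $u_n$ be the corresponding solutions. By Fact B, $u_n$ converges on some interval $[0,t_1]$ with $t_1>0$.

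The pairs $(u_n(s),\mathbb X_n(s+\cdot))$, for $n\ge1$ and $s\in[t_1,T]$, form a relatively compact set. Indeed, by (b) the $u_n(s)$ are bounded in $\mathcal C^{-1/2-\sigma}$, which embeds compactly in $\mathcal C^{-2/3+\kappa}$. The maps $s\mapsto\mathbb X_n(s+\cdot)$ are continuous and converge uniformly.

Hence $T_*\ge2\tau_0$ on the closure of this set, for some $\tau_0>0$. By Fact B, convergence of $u_n$ at a time $s\in[t_1,T]$ implies uniform convergence on $[s,s+\tau_0]$. After finitely many steps, $u_n$ converges in $C([0,T],\mathcal C^{-2/3+\kappa})$.

Finally, take two mollifiers $\eta,\eta'$ and two sequences $\epsilon_n,\epsilon_n'\to0$. By Fact A, along a subsequence both sequences of drivers converge almost surely to the same limit. Apply the preceding argument to the interlaced sequence. It shows that, along this subsequence, the difference of the two solutions tends to zero almost surely. So $u^\epsilon$ is Cauchy in probability, and its limit does not depend on $\eta$. ∎

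## 7. A complement: arbitrarily small dissipation

This section is not needed for Hoshino's theorem. The hypothesis on $\mu$ was used only in Lemma 1, so any other Liouville theorem gives a further range of parameters.

**Corollary.** *The Theorem holds for every $\mu>0$ if $\operatorname{Im}\nu\ge-\sqrt3\operatorname{Re}\nu$. This includes the whole defocusing range $\operatorname{Im}\nu\ge0$.*

*Proof.* We prove the conclusion of Lemma 1 using the classical local $H^1$ energy (compare [DGL, GV]). Put
$$g=\max(\operatorname{Im}\nu,0),\qquad\theta=\nu+g\bar a,\qquad F=|\psi|^2\psi,\qquad e=\tfrac12|\nabla\psi|^2+\tfrac g4|\psi|^4 .$$
The hypothesis gives $|\theta|\le2\operatorname{Re}\theta$. The equation gives
$$\partial_te+\mu|\nabla^2\psi|^2+g\operatorname{Re}\nu\,|F|^2+\operatorname{Re}(\theta\,\nabla\bar\psi\cdot\nabla F)=\operatorname{div}J,$$
where $J_k=\operatorname{Re}(a\nabla\bar\psi\cdot\partial_k\nabla\psi+g\bar aF\,\partial_k\bar\psi)$. The last term on the left is nonnegative, because
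$$\nabla\bar\psi\cdot\nabla F=2|\psi|^2|\nabla\psi|^2+\psi^2\,\nabla\bar\psi\cdot\nabla\bar\psi .$$

Multiply by $\chi^2$, with $\chi$ as in Lemma 1, and integrate up to a time $t\in(-R^2,0]$. Since $|J|\lesssim|\nabla\psi|(|\nabla^2\psi|+g|F|)$, Cauchy–Schwarz yields
$$\int_{|x|<R}e(t,x)\,dx\lesssim R^{-2}\iint_{D_{2R}}e\lesssim R^{-1}.$$
The last step is (8) with $p=2$, which satisfies (7) for every $\mu>0$.

Letting $R\to\infty$ shows that $\psi$ depends only on $t$. Then (8) with $p=2$ reads $R^3\int_{-R^2}^0|\psi|^4\,dt\lesssim R$, so $\psi=0$. ∎

## References

- [BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
- [CG] I. Chevyrev, M. Gubinelli, Large field problem in coercive singular PDEs, arXiv:2510.20716.
- [DGL] C. R. Doering, J. D. Gibbon, C. D. Levermore, Weak and strong solutions of the complex Ginzburg–Landau equation, *Physica D* 71 (1994).
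- [GH] M. Gubinelli, M. Hofmanová, Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space, *Comm. Math. Phys.* 368 (2019).
- [GIP] M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, *Forum Math. Pi* 3 (2015).
- [GS] B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, *Comm. Partial Differential Equations* 6 (1981).
- [GV] J. Ginibre, G. Velo, The Cauchy problem in local spaces for the complex Ginzburg–Landau equation I, *Physica D* 95 (1996).
- [H] M. Hoshino, Global well-posedness of complex Ginzburg–Landau equation with a space-time white noise, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018); arXiv:1704.04396.
- [HIN] M. Hoshino, Y. Inahama, N. Naganuma, Stochastic complex Ginzburg–Landau equation with space-time white noise, *Electron. J. Probab.* 22 (2017); arXiv:1702.07062.
- [HL] M. Hairer, C. Labbé, A simple construction of the continuum parabolic Anderson model on $\mathbb R^2$, *Electron. Commun. Probab.* 20 (2015).
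- [JP] A. Jagannath, N. Perkowski, A simple construction of the dynamical $\Phi^4_3$ model, *Trans. Amer. Math. Soc.* 376 (2023); arXiv:2108.13335.
- [MM] S. Mackowiak, A. Minguella, The stochastic Ginzburg–Landau equation with harmonic potential in the full subcritical regime, arXiv:2611.08038.
- [MoW] A. Moinat, H. Weber, Space-time localisation for the dynamic $\Phi^4_3$ model, *Comm. Pure Appl. Math.* 73 (2020).
- [MP] E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, *Proc. Steklov Inst. Math.* 234 (2001).
- [MW] J.-C. Mourrat, H. Weber, The dynamic $\Phi^4_3$ model comes down from infinity, *Comm. Math. Phys.* 356 (2017).
- [PQS] P. Poláčik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems II: parabolic equations, *Indiana Univ. Math. J.* 56 (2007).
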